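\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\newcommand{\ulog}{\varlimsup_{t\to\infty}\frac1t\log}
\newcommand{\llog}{\varliminf_{t\to\infty}\frac1t\log}

\title{\textbf{Process-level large deviations for Markov renewal processes with a Polish state space}}
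\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the joint large deviation principle for the empirical measure and empirical process of Markov renewal processes with a Polish state space and measurable waiting time distributions. The only structural hypotheses are non-explosion and a locally uniform form of irreducibility. From almost every starting point the weak principle holds, and the full principle holds with a good rate function if and only if a one-step Lyapunov inequality has a solution. The joint principles of Jia, Jiang and Wu [arXiv:2210.14454] for the empirical measure and flow on locally finite countable graphs follow by contraction. If some power of the transition kernel has locally uniformly integrable densities, the rate function is the Donsker--Varadhan entropy plus a cost of long sojourns. Unlike in the countable case, this cost can be nonlinear. We also show that ordinary irreducibility does not suffice, even on a compact space.
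\end{abstract}

\section{Introduction}
A semi-Markov process follows the trajectory of a Markov chain and stays in each state for a random time whose law need not be exponential. The sequence of states and waiting times is called a Markov renewal process. In many models the state is a continuous variable, such as a velocity or a wave number, and the waiting times degenerate near some states \cite{BB,MZ14}.

The large deviation principle (LDP) for the empirical measure (level 2) and the empirical process (level 3) of Markov processes is due to Donsker and Varadhan \cite{DV}. For irreducible strong Feller processes, Wu \cite{Wu} characterized a locally uniform LDP by hyper-exponential recurrence. Irreducible chains without such regularity were studied through convergence parameters in \cite{NN,AN}, and reducible chains in \cite{Dau}. At the intermediate level 2.5 one records the empirical measure and the empirical flow. For countable continuous-time chains the weak LDP at this level is in \cite{For}, and the full LDP is in \cite{BFG1,BFG2}. Basile and Bertini \cite{BB} treated jump Markov processes on a compact space with a positive continuous transition density and degenerate rates.

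For general waiting times, sojourns of macroscopic length contribute to the rate function. This was analyzed for renewal processes in \cite{LMZ,Zam}, and for independent states in a Polish space in \cite{MZ14}. Mariani and Zambotti \cite{MZ16} obtained the level 2.5 LDP for Markov renewal processes with finitely many states. The work closest to ours is that of Jia, Jiang and Wu \cite{JJW}. They proved the level 2.5 LDP for recurrent chains on locally finite countable graphs, in the bounded weak* and the strong $L^1$ topology, under sufficient compactness conditions. They attribute their need for local finiteness to the lack of a level 3 theory.

Our first contribution is a level 3 theory on an arbitrary Polish space. We assume neither a Feller property, nor densities, nor continuity or moments of the waiting time laws. The weak LDP needs no recurrence or compactness (Theorem \ref{thm:weak}). For the analogue of each of the two topologies of \cite{JJW}, we give a compactness condition which is necessary and sufficient for the full LDP with a good rate function. In particular, levels 2.5 and 3 are equivalent (Theorem \ref{thm:full}).

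Our second contribution is the explicit form of the rate function when some power of the kernel has locally uniformly integrable densities (Theorem \ref{thm:explicit}). The LDP then extends to bounded measurable functions of finitely many jumps. In \cite{MZ16,JJW}, long sojourns are charged by integrating a tail exponent. In general they are charged by a sublinear functional which need not be an integral. Examples show that our irreducibility hypothesis cannot be replaced by the usual one, that exceptional starting points occur, and that the explicit formula can fail without densities.

Section \ref{sec:pre} introduces the model, and Section \ref{sec:main} contains the results and examples. The three theorems are proved in Sections \ref{sec:weak}, \ref{sec:full} and \ref{sec:explicit}. The appendix derives our compactness conditions from those of \cite{JJW}.

\section{Preliminaries}\label{sec:pre}

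\subsection{Markov renewal processes}
For a Polish space $\mathcal X$, we write $\cP(\mathcal X)$ and $\cM(\mathcal X)$ for the probability measures and the finite positive measures on $\mathcal X$. The narrow topology is the one generated by $C_b(\mathcal X)$. We write $\nu(f)$ for an integral, $\|\nu\|$ for the total mass and $\|f\|$ for the supremum norm. Sets and functions on Polish spaces are assumed to be Borel.

\begin{definition}
Let $V$ be a Polish space, $P$ a Markov kernel on $V$, and $(\psi_x)_{x\in V}$ a Markov kernel from $V$ to $(0,\infty)$. The associated \emph{Markov renewal process} consists of a Markov chain $X=(X_k)_{k\ge0}$ with kernel $P$ and of waiting times $(\tau_k)_{k\ge1}$ which, given $X$, are independent with $\tau_{k+1}\sim\psi_{X_k}$. Its law when $X_0=x$ is denoted by $\PP_x$.
\end{definition}

Put $E=V\times(0,\infty)$ and $Z_k=(X_k,\tau_{k+1})$. Then $Z=(Z_k)_{k\geq 0}$ is a Markov chain on $E$ with kernel
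\[
\Pi((x,s),dy\,dr)=P(x,dy)\psi_y(dr).
\]
Let $\cA_n=\sigma(Z_0,\dots,Z_n)$, $S_n=\tau_1+\dots+\tau_n$, $N_t=\sup\{n\geq 0:S_n\le t\}$, and $T_D=\inf\{k\ge1:X_k\in D\}$. We abbreviate $\int e^{\lambda s}\psi_x(ds)$ to $\psi_x(e^{\lambda\tau})$. The next two assumptions are in force throughout, except in the counterexample of Section \ref{ex:irr}.

\begin{assumption}\label{a:irr}
There is $m\in\cP(V)$ such that, whenever $m(D)>0$, the function
\[
a_D(x)=\EE_x\big[\exp\{-T_D-(S_{T_D}-\tau_1)\};\,T_D<\infty\big]
\]
is bounded away from zero on every compact set.
\end{assumption}

\begin{assumption}\label{a:exp}
For every $x$, we have $S_n\to\infty$, $\PP_x$-a.s.
\end{assumption}

Positivity of all the functions $a_D$ is ordinary $m$-irreducibility. Assumption \ref{a:irr} asks that, from a compact set, $D$ be reached with uniformly positive probability in a bounded number of steps and in bounded time, not counting the initial sojourn. It holds, for example, if $P(x,\cdot)\ge\delta(x)m$ with $\delta$ positive and continuous.

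Each compact set $K$ in fact has an open neighborhood on which $a_D$ is bounded away from zero. Otherwise there would be points $x_n$ with $\operatorname{dist}(x_n,K)\to0$ and $a_D(x_n)\to0$, although $K\cup\{x_n:n\geq 1\}$ is compact.

The following assumption is used only where it is stated.

\begin{assumption}\label{a:dens}
There is $k_0\ge1$ such that $P^{k_0}(\cdot,D_j)\to0$ uniformly on compact sets whenever the sets $D_j$ decrease and $m(D_j)\to0$.
\end{assumption}

\begin{lemma}\label{lem:suff}
Suppose that $\PP_x(T_O<\infty)>0$ for every $x$ and every nonempty open set $O$. Then Assumptions \ref{a:irr} and \ref{a:dens} hold, with $m$ of full support, in each of these cases:
\begin{itemize}
\item[(a)] $P$ is strong Feller and $\psi$ is arbitrary. This includes every irreducible chain on a countable discrete space.
\item[(b)] $P$ is Feller, some power of $P$ is strong Feller, and $x\mapsto\psi_x$ is narrowly continuous.
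\end{itemize}
\end{lemma}

\begin{proof}
Let $P^k$ be strong Feller, fix $o\in V$, and put $m=\sum_{n\ge1}2^{-n}P^{k+n}(o,\cdot)$. Then $m$ has full support and $mP\le2m$. If $m(D)=0$, the continuous function $P^k1_D$ vanishes almost everywhere, hence everywhere. Dini's theorem gives Assumption \ref{a:dens}.

If $m(D)>0$, some $P^{k+n}1_D$ is positive near $o$, so the open sets $\{P^{k+n}1_D>0\}$, $n\geq 1$, cover $V$. In case (a), $a_D$ has the form $Pf$ with $f$ bounded, so it is positive and continuous. In case (b), for compact $K$ there is $n$ with $\inf_{x\in K}\PP_x(T_D\le n)>0$. The law of $S_n$ depends continuously on $x$, so these laws are tight for $x\in K$. Hence $\inf_Ka_D>0$.
\end{proof}

\subsection{Empirical measure, empirical flow and empirical process}
Let $\bar E=V\times(0,\infty]$ and let $\theta$ be the shift of sequences. The empirical measure, flow and process are
\[
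\mu_t=\frac1t\int_0^t\delta_{Z_{N_r}}\,dr,\qquad
Q_t=\frac1t\sum_{k=0}^{N_t}\delta_{(X_k,X_{k+1})},\qquad
R_t=\frac1t\sum_{k=0}^{N_t}\delta_{\theta^kZ}.
\]
The first two are the objects of \cite{MZ16,JJW}. We regard $\mu_t$ as an element of $\cP(\bar E)$, which always carries the narrow topology. The $V$-marginals of $\mu$ and $\mu_t$ are denoted by $\pi$ and $\pi_t$, and the two marginals of $Q\in\cM(V\times V)$ by $Q^+$ and $Q^-$.

We treat two cases in parallel.
\begin{itemize}
\item \emph{Narrow case.} The space $V$ is any Polish space, $\bar V=V$, and all subsets of $V$ are called bounded. The flow space $\cM(V\times V)$ has the narrow topology. For discrete $V$ this is the strong $L^1$ topology.
\item \emph{Vague case.} The space $V$ is also locally compact, $\bar V$ is its one-point compactification, and bounded means relatively compact. The flow space has the bounded weak* topology. A set is closed in this topology if its intersection with every ball $\{\|Q\|\le A\}$ is weak* closed in the dual of $C_0(V\times V)$.
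\end{itemize}
A \emph{cutoff} is a continuous function $\chi:V\to[0,1]$ with bounded support.

Let $\Omega$ be the Polish space of sequences $z_k=(x_k,s_k)\in\bar V\times[0,\infty)$, $k\ge0$, with $x_0\in V$. It contains $\Omega_0=E^{\mathbb N}$, which carries $R_t$. For $R\in\cM(\Omega)$, let $R_{[d]}$ be the marginal of $(z_0,\dots,z_d)$. Let $\cF_b$ consist of the bounded functions on $\Omega$ which depend on finitely many coordinates and vanish when $x_0$ is outside some bounded set. Let $\cF_c$ consist of its continuous members. Functions on $E^{d+1}$ are extended by zero when necessary.

The space $\Lambda=\cP(\bar E)\times\cM(\Omega)$ has two topologies, in which the second factor is topologized by the maps $R\mapsto R(F)$ with $F\in\cF_c$ or with $F\in\cF_b$. We call them the \emph{$c$-topology} and the \emph{$b$-topology}, and use the first unless we say otherwise. It is separable and metrizable, and in the narrow case it is the product of the narrow topologies. An LDP in the $b$-topology refers to Borel sets of the $c$-topology and to their $b$-interiors and $b$-closures.

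Finally, let $\cT$ consist of the functions $G\in C_b(\bar E)$ such that $G(x,s)=G(x,\infty)$ outside $B\times(0,M]$, for some bounded $B$ and finite $M$. This is a vector lattice containing the constants. By the Lindel\"of property, the indicator of every open set is an increasing limit of members of $\cT$. Hence $\cT$ generates the narrow topology of $\cP(\bar E)$.

\section{Main results}\label{sec:main}

\subsection{Compactness conditions}
Call a function $V\to(-\infty,\infty]$ \emph{confining} if it is bounded below and its sublevel sets are relatively compact. The first condition below belongs to the vague case and the second to the narrow case.

\begin{condition}\label{c:1}
There are a function $u:V\to[1,\infty]$ with $u\not\equiv\infty$, a confining function $v$, and a constant function $w>0$ such that
\begin{equation}\label{eq:lyap}
e^{w(x)}\,\psi_x\big(e^{v(x)\tau}\big)\,Pu(x)\le u(x),\qquad x\in V.
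\end{equation}
\end{condition}

\begin{condition}\label{c:2}
Inequality \eqref{eq:lyap} holds with $u$ and $v$ as in Condition \ref{c:1} and with a confining function $w$ such that $\inf w>0$.
\end{condition}

In both conditions $u$ is finite $m$-a.e., by Lemma \ref{lem:u} below.

\subsection{Joint LDP for the empirical measure and empirical process}
For $(F,G)\in\cF_b\times\cT$, put $\Phi=F+s_0G(z_0)$ on $\Omega_0$. Call the pair \emph{subcritical} if, for some $d$ such that $F$ depends only on $z_0,\dots,z_d$, there is $U:E^{d+1}\to(0,\infty]$ with $U\not\equiv\infty$ and
\begin{equation}\label{eq:sub}
e^{\Phi(z_0,\dots,z_d)}\int U(z_1,\dots,z_d,z)\,\Pi(z_d,dz)\le U(z_0,\dots,z_d)\qquad\text{on }E^{d+1}.
\end{equation}
Define
\begin{equation}\label{eq:I}
I(\mu,R)=\sup\{R(F)+\mu(G):(F,G)\in\cF_c\times\cT\text{ is subcritical}\}.
\end{equation}
This function is nonnegative, convex and lower semicontinuous.

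In each of the two cases there is a set $V_0\subset V$, containing $m$-almost every point, for which the following theorems hold. It is defined in Section \ref{sec:upper}.

\begin{theorem}\label{thm:weak}
In the narrow case, $(\mu_t,R_t)$ satisfies the weak LDP with rate function $I$. More precisely,
\begin{align}
\llog\PP_x\big((\mu_t,R_t)\in\cO\big)&\ge-\inf_{\cO}I&&\text{for all }x\in V\text{ and open }\cO\subset\Lambda,\label{eq:lb}\\
\ulog\PP_x\big((\mu_t,R_t)\in\mathcal K\big)&\le-\inf_{\mathcal K}I&&\text{for all }x\in V_0\text{ and compact }\mathcal K\subset\Lambda.\label{eq:ub}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:full}
In either case, the following statements are equivalent for $x\in V_0$.
\begin{itemize}
\item[(a)] The compactness condition holds with $u(x)<\infty$. This means Condition \ref{c:1} in the vague case and Condition \ref{c:2} in the narrow case.
\item[(b)] Under $\PP_x$, the pair $(\mu_t,R_t)$ satisfies the full LDP with rate function $I$, and $I$ is good.
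\item[(c)] Under $\PP_x$, the pair $(\mu_t,Q_t)$ satisfies the full LDP with some good rate function.
\end{itemize}
The rate function $\hat I(\mu,Q)$ in (c) is then the infimum of $I(\mu,R)$ over those $R$ whose $(x_0,x_1)$-marginal, restricted to $V\times V$, equals $Q$.
\end{theorem}

\subsection{Explicit expression of the rate function}
For finite measures of equal mass, let $H(\alpha|\beta)=\int\log(d\alpha/d\beta)\,d\alpha$ if $\alpha\ll\beta$, and $H(\alpha|\beta)=\infty$ otherwise. The Donsker--Varadhan entropy of a shift-invariant measure $R\in\cM(\Omega_0)$ is
\[
\cH(R)=\sup_{d\ge1}H\big(R_{[d]}\,\big|\,R_{[d-1]}\otimes\Pi\big).
\]
Let $\cG$ be the set of $g\in C_b(V)$ for which there are a bounded set $B$, a constant $c\ge0$, and a function $u:V\to(0,\infty]$ with $u\not\equiv\infty$, such that
\begin{equation}\label{eq:G}
\psi_x\big(e^{g(x)\tau}\big)Pu(x)\le e^{c1_B(x)}u(x),\qquad x\in V.
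\end{equation}
Note that $0\in\cG$. The \emph{cost of long sojourns} is
\[
I_\infty(\nu)=\sup_{g\in\cG}\nu(g),\qquad\nu\in\cM(V).
\]
Let $\mathcal D$ be the set of $(\mu,R)\in\Lambda$ such that $R$ is a shift-invariant measure on $\Omega_0$ and $\mu(dx,ds)=sR_{[0]}(dx,ds)$ on $E$. Writing $\mu_\infty=\mu(\cdot\times\{\infty\})$, we put
\[
J(\mu,R)=\begin{cases}\cH(R)+I_\infty(\mu_\infty),&(\mu,R)\in\mathcal D,\\ \infty,&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:explicit}
Suppose that Assumption \ref{a:dens} holds. In the vague case, suppose also that Condition \ref{c:1} holds. Then $I=J$. Moreover, if the statements of Theorem \ref{thm:full} hold at $x\in V_0$, then statement (b) holds in the $b$-topology as well.
\end{theorem}

\begin{corollary}\label{cor:flow}
Under the hypotheses of Theorem \ref{thm:explicit}, put $\rho(dx,ds)=s^{-1}\mu(dx,ds)$ on $E$. Then
\[
\hat I(\mu,Q)=H(Q\,|\,Q^+\otimes P)+H(\rho\,|\,Q^+\otimes\psi)+I_\infty(\mu_\infty)
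\]
if $Q^+=Q^-=\rho(\cdot\times(0,\infty))$, and $\hat I(\mu,Q)=\infty$ otherwise.
\end{corollary}

\begin{proof}
The constraints hold whenever $Q$ comes from a pair $(\mu,R)\in\mathcal D$. Let $\sigma$ be the $(x_0,x_1,s_1)$-marginal of such an $R$. Relative entropy decreases under projections, so the chain rule gives
\[
\cH(R)\ge H(Q|Q^+\otimes P)+H\big(\sigma\,\big|\,Q(dx_0,dx_1)\psi_{x_1}(ds_1)\big)\ge H(Q|Q^+\otimes P)+H(\rho|Q^+\otimes\psi).
\]
Equality holds for the stationary Markov renewal measure whose two kernels are the disintegrations of $Q$ and $\rho$ over $Q^+$.
\end{proof}

The cost $I_\infty$ is linear when the tails of the waiting times vary regularly with the state. Let $\zeta(x)=\sup\{\lambda:\psi_x(e^{\lambda\tau})<\infty\}$.

\begin{proposition}\label{prop:linear}
Suppose that Assumption \ref{a:dens} holds, that $m$ has full support, and that $\zeta:V\to[0,\infty]$ is continuous. Suppose also that $y\mapsto\psi_y(e^{\lambda\tau})$ is bounded near $x$ whenever $\lambda<\zeta(x)$. Then $I_\infty(\nu)=\nu(\zeta)$ and $V_0=V$.
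\end{proposition}

These hypotheses hold for every irreducible chain on a countable discrete space, and $\hat I$ is then the rate function of \cite{MZ16,JJW}. The compactness conditions of \cite{JJW} imply ours with $u$ finite everywhere (see the appendix). Thus both joint LDPs of \cite{JJW} are special cases of the implication from (a) to (c) in Theorem \ref{thm:full}.

\subsection{Examples}

\subsubsection{An autoregressive chain}
Let $V=\mathbb R^n$ and $X_{k+1}=\alpha X_k+\eta_{k+1}$, with $|\alpha|<1$ and independent standard Gaussian vectors $\eta_k$. Let $\psi_x$ be the law of $\sigma/q(x)$. Here $q$ is positive, continuous and confining, and $\sigma$ is a positive random variable with $\zeta_0=\sup\{\lambda:\EE e^{\lambda\sigma}<\infty\}>0$.

For small $\eps>0$, the function $u=e^{\eps|x|^2}$ satisfies $Pu\le Ce^{-\delta|x|^2}u$ with $\delta>0$. Fix $\lambda\in(0,\zeta_0)$. Condition \ref{c:2} holds with $w=1+\delta|x|^2/2$ if we take $v=\lambda q$ outside a large ball and let $v$ be a sufficiently negative constant inside it. Lemma \ref{lem:suff} and Proposition \ref{prop:linear} apply. The level 3 LDP therefore holds from every point, in the $b$-topology, with $I_\infty(\nu)=\nu(\zeta_0q)$.

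\subsubsection{A nonlinear cost and an exceptional starting point}\label{ex:nonlin}
Let $V$ be the compact space consisting of isolated points $o,a_n,b_n$, $n\ge2$, and two distinct limits $a=\lim a_n$ and $b=\lim b_n$. The waiting time is $n$ at $a_n$ and $b_n$, and is $1$ elsewhere. Let $P(o,a_n)=p_n$ be proportional to $n^{-2}$, let $P(a_n,b_n)=1/n$, and let all other transitions lead to $o$. Lemma \ref{lem:suff}(a) applies, and Condition \ref{c:2} holds with $u=w=1$ and $v=-1$.

Applying \eqref{eq:G} at $b_n$, $a_n$ and $o$, and using $u(o)<\infty$, we see that every $g\in\cG$ satisfies
\[
\sum_np_ne^{ng(a_n)}\big(1+n^{-1}e^{ng(b_n)}\big)<\infty .
\]
This is also sufficient: take $u(o)=1$, $u(b_n)=e^{ng(b_n)}$, $u(a_n)=e^{ng(a_n)}(1+u(b_n)/n)$ and $u(a)=u(b)=\infty$. Convergence of the series forces $g(a)\le0$ and $g(a)+g(b)\le0$, and it follows from the corresponding strict inequalities. Hence
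\[
I_\infty(\alpha\delta_a+\beta\delta_b)=\begin{cases}0,&\beta\le\alpha,\\ \infty,&\beta>\alpha.\end{cases}
\]
No function on $V$ represents this cost as an integral.

Now replace $\psi_b$ by a law on $[1,\infty)$ with a polynomial tail. This does not change $\cG$, so $I(\delta_{(b,\infty)},0)=\infty$. Under $\PP_b$, however, the event $\{\tau_1>t\}$ has polynomial probability, and on it $(\mu_t,R_t)$ approaches $(\delta_{(b,\infty)},0)$. Thus Theorem \ref{thm:full} fails at the starting point $b$.

\subsubsection{Ordinary irreducibility is not enough}\label{ex:irr}
Keep the space and the deterministic waiting times of Section \ref{ex:nonlin}, but restrict $n$ to $\{4^j:j\ge1\}$. Let $P(o,a_n)$ be proportional to $e^{-n}$, and let
\[
P(a_n,b_n)=P(a,b)=P(b_n,o)=P(b,o)=1.
\]
Then $P$ is Feller and $P^2$ is strong Feller. Let $m$ charge exactly the isolated points. Assumptions \ref{a:exp} and \ref{a:dens} and Condition \ref{c:2} hold. So does Assumption \ref{a:irr} if the term $S_{T_D}-\tau_1$ is deleted.

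Let $D$ be the open and closed set consisting of $a$ and all the $a_n$. For $t=4^j\geq 16$, a first jump to $a_t$ gives $\PP_o(\pi_t(D)\ge7/8)\ge ce^{-t}$. On the other hand, a completed cycle spends at most half of its time in $D$. So $\pi_t(D)>3/4$ forces the current cycle to have index $n>t/2$. For $t=2\cdot4^j$ this means $n\ge2t$, and therefore $\PP_o(\pi_t(D)>3/4)\le C(t+1)e^{-2t}$.

The first event corresponds to a closed set contained in the open set of the second. Hence $\pi_t$ satisfies no LDP. Since $(\mu_t,R_t)$, $t\ge1$, stays in a compact set up to a term of vanishing mass in each coordinate, it is exponentially tight along every sequence of times tending to infinity (see Section \ref{sec:tight}). By contraction, it does not satisfy even a weak LDP.

\subsubsection{The entropy formula can fail without densities}
Let $V=[0,1]$, let $m$ be Lebesgue measure, and let $\psi_x=\delta_1$. Put $P(x,\cdot)=m$ for $x\ne0$ and $P(0,\cdot)=(\delta_0+m)/2$. Assumption \ref{a:irr} holds. At the pair $(\mu,R)$ of the constant path at $0$ we have $J=\log2$. At this pair $I=\infty$, by \eqref{eq:lb} for a starting point $x\ne0$ and Sanov's theorem.

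\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}
The arguments of this section apply to both the narrow and the vague case. When $d$ is fixed, we write $Y_k=(Z_k,\dots,Z_{k+d})$ and denote by $m_d$ the law of $Y_0$ when $X_0\sim m$. The chain $(Y_k)$ is $m_d$-irreducible. Indeed, if $m_d(D)>0$, then $\{x:\PP_x(Y_0\in D)>0\}$ has positive $m$-measure and is therefore accessible from every state.

\subsection{Exponential supermartingales}

\begin{lemma}\label{lem:u}
Let $u:V\to(0,\infty]$, $u\not\equiv\infty$, satisfy $\psi_x(e^{-C(1+\tau)})Pu(x)\le u(x)$ for all $x$, where $C\ge1$. Then $\{u<\infty\}$ is absorbing and has full $m$-measure. Every compact set has an open neighborhood on which $Pu$ is bounded away from zero.
\end{lemma}

\begin{proof}
If $u(x)<\infty$ then $Pu(x)<\infty$. Thus $\{u<\infty\}$ is nonempty and absorbing, and its complement is null by irreducibility.

Choose $\delta>0$ such that $D=\{u\ge\delta\}$ has positive measure. If $Pu(x)<\infty$, then
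\[
u(X_n)\exp\{-C(n-1)-C(S_n-\tau_1)\},\qquad n\ge1,
\]
is a supermartingale with initial mean $Pu(x)$. Stopping at $T_D$ and using Jensen's inequality gives $Pu(x)\ge\delta a_D(x)^C$.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $(F,G)$ be subcritical, with $U$ as in \eqref{eq:sub}. Put $u(x)=\EE_xU(Y_0)$ and $\Sigma_n=\sum_{k=0}^n\Phi(Y_k)$.
\begin{itemize}
\item[(a)] The function $g=G(\cdot,\infty)$ belongs to $\cG$, and $u$ is finite $m$-a.e.
\item[(b)] Every compact set has an open neighborhood $O$ such that, for some constant $C$,
\[
\PP_x(X_n\in O\text{ and }\Sigma_n\ge r\text{ for some }n\geq 0)\le Cu(x)e^{-r},\qquad x\in V,\ r\in\mathbb R .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the definitions of $\cF_b$ and $\cT$, we have $\Phi\ge\gamma(z_0)$, where $\gamma(x,s)=sg(x)-c1_B(x)$ for some $c\geq 0$ and bounded $B$. Under $\PP_x$, the block $Y_1$ is independent of $\tau_1$. So \eqref{eq:sub} gives
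\[
u(x)\ge\EE_x\big[e^{\gamma(Z_0)}U(Y_1)\big]=e^{-c1_B(x)}\psi_x(e^{g(x)\tau})Pu(x).
\]
Iterating \eqref{eq:sub} $d+1$ times gives $U(z_0,\dots,z_d)\ge e^{\gamma(z_0)+\dots+\gamma(z_d)}Pu(x_d)$. Hence $u\not\equiv\infty$, and Lemma \ref{lem:u} applies.

(b) We may assume $u(x)<\infty$. By \eqref{eq:sub}, $M_n=e^{\Sigma_n}U(Y_{n+1})$ is an $(\cA_{n+d+1})$-supermartingale with mean at most $u(x)$. Hence $M_n'=\EE_x[M_n|\cA_n]$ is an $(\cA_n)$-supermartingale. The variable $\Sigma_n$ differs from an $\cA_n$-measurable variable by at most $d\|F\|$. Therefore
\[
M_n'\ge e^{\Sigma_n-2d\|F\|}Pu(X_n).
\]
Now use Lemma \ref{lem:u} and the maximal inequality for nonnegative supermartingales.
\end{proof}

\subsection{Upper bound}\label{sec:upper}
We define $V_0$ as the set of $x$ with the following property: for every $(\mu,R)\in\Lambda$, $0<\ell<I(\mu,R)$ and $A<\infty$, there is a neighborhood $\cO$ of $(\mu,R)$ such that
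\begin{equation}\label{eq:local}
\ulog\PP_x\big((\mu_t,R_t)\in\cO,\ \|R_t\|\le A\big)\le-\ell .
\end{equation}
In the narrow case the total mass is continuous, so \eqref{eq:local} gives \eqref{eq:ub} by a finite covering.

\begin{proposition}
The set $V_0$ contains $m$-almost every point.
\end{proposition}

\begin{proof}
Since $\Lambda$ is second countable, the supremum in \eqref{eq:I} can be restricted to a fixed countable family of subcritical pairs. For almost every $x$, all the associated functions $u$ of Lemma \ref{lem:mart} are finite at $x$. Fix such an $x$, and take a pair in the family with $R(F)+\mu(G)>\ell$.

Choose a cutoff $\chi$ with $|F|\le\|F\|\chi(x_0)$. For a compact set $K$, let $O$ be given by Lemma \ref{lem:mart}(b), and let $\phi:V\to[0,1]$ be continuous, equal to $0$ on $K$ and to $1$ off $O$. If $K$ is large enough, $(\mu,R)$ belongs to the open set
\[
\cO=\big\{(\mu',R'):R'(F)+\mu'(G)-\|F\|R'\big((\chi\phi)(x_0)\big)-\|G\|\pi'(\phi)>\ell\big\}.
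\]
If $X_{N_t}\in O$ and $G(Z_{N_t})\ge0$, put $n=N_t$. Completing the current sojourn then only increases the sum. Otherwise, let $n$ be the last index before $N_t$ with $X_n\in O$, with $n=-1$ and $\Sigma_{-1}=0$ if there is none. All discarded sojourns then lie outside $O$, except possibly the current one, on which $G<0$. In both situations,
\[
(\mu_t,R_t)\in\cO\quad\Longrightarrow\quad\Sigma_n\ge\ell t-\|F\|.
\]
For large $t$ this excludes $n=-1$, and Lemma \ref{lem:mart}(b) yields \eqref{eq:local}.
\end{proof}

\subsection{Lower bound}
We use the following known facts. Part (a) is in \cite[Sections 3.2 and 5.1]{Num}, and part (b) is the main theorem of de Acosta and Ney \cite{AN}. Neither requires integrability of $f$.

\begin{lemma}\label{lem:AN}
Let $(Y_k)$ be an irreducible Markov chain with kernel $\mathsf P$ on a Polish space, and let $f$ be a measurable function with values in $\mathbb R^N$. Let $e^{-p(\lambda)}$ be the convergence parameter of the kernel $\mathsf K_\lambda(y,dy')=e^{\langle\lambda,f(y)\rangle}\mathsf P(y,dy')$, and let $p^*$ be the Legendre transform of $p$.
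\begin{itemize}
\item[(a)] We have $p>-\infty$. For $c\in\mathbb R$, the inequality $p(\lambda)\le c$ holds if and only if $\mathsf K_\lambda U\le e^cU$ for some $(0,\infty]$-valued function $U\not\equiv\infty$.
\item[(b)] For every initial law and every open set $\Delta\subset\mathbb R^N$,
\[
\varliminf_{n\to\infty}\frac1n\log\PP\Big(\frac1n\sum_{k<n}f(Y_k)\in\Delta\Big)\ge-\inf_\Delta p^*.
\]
\end{itemize}
\end{lemma}

The functions $U$ in (a) are finite almost everywhere for the irreducibility measure. Applying H\"older's inequality to their geometric means shows that $p$ is convex.

To pass from a fixed number of jumps to a fixed time, we must fill a short final time interval with few jumps.

\begin{lemma}\label{lem:fill}
There is a constant $A_0$ such that every compact set has an open neighborhood $O$ with
\[
\inf_{y\in O}\PP_y\big(S_{\lfloor A_0r\rfloor}-\tau_1>r\big)\ge e^{-A_0r}\qquad\text{for all large }r.
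\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ and a compact set $D$ with $m(D)>0$ on which $\psi_y((\delta,\infty))\ge1/2$. By Assumption \ref{a:irr}, there are $n_0$ and $\beta_0>0$ with $\PP_y(T_D\le n_0)\ge\beta_0$ on $D$. Likewise $\PP_y(T_D\le n_1)\ge\beta_1>0$ on a neighborhood $O$ of any given compact set. Requiring $j$ successive visits to $D$, each with a sojourn longer than $\delta$, we obtain
\[
\PP_y(S_{n_1+jn_0}-\tau_1>j\delta)\ge\beta_1(\beta_0/2)^j,\qquad y\in O.
\]
Take $j=\lceil r/\delta\rceil$ and any $A_0>\delta^{-1}\max\{n_0,\log(2/\beta_0)\}$.
\end{proof}

Let $I_b\geq I$ be defined as in \eqref{eq:I}, with $\cF_b$ in place of $\cF_c$.

\begin{proposition}\label{prop:lb}
In both cases and for every $x$, the lower bound \eqref{eq:lb} holds with $I$ in the $c$-topology, and with $I_b$ in the $b$-topology.
\end{proposition}

\begin{proof}
We give the proof for $I$. For $I_b$, replace $\cF_c$ by $\cF_b$ throughout.

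Fix $(\mu,R)$ with $\ell=I(\mu,R)<\infty$. A basic neighborhood is specified by finitely many functions $F_i\in\cF_c$ and $G_i\in\cT$. We may assume that the $F_i$ depend on $z_0,\dots,z_d$, that $|F_i|\le\chi(x_0)$ for a cutoff $\chi$, and that $|G_i|\le1$. Fix $\eps\in(0,1/3)$ and a compact set $K$ with $\pi(K^c)+R(x_0\notin K)<\eps$. Let $O$ be given by Lemma \ref{lem:fill}, and let $\phi:V\to[0,1]$ be continuous, equal to $0$ on $K$ and to $1$ off $O$. Add $(\chi\phi)(x_0)$ to the list of the $F_i$, and add $\phi$ and $1$ to the list of the $G_i$, with $1$ last. Put
\[
f=\big((F_i)_i,(s_0G_i(z_0))_i\big),\qquad a=\big((R(F_i))_i,(\mu(G_i))_i\big).
\]
The last coordinates of $f$ and $a$ are $s_0$ and $1$. Apply Lemma \ref{lem:AN} to the chain of blocks $(Y_k)$. By \eqref{eq:I},
\begin{equation}\label{eq:dual}
p(\lambda)\le0\quad\Longrightarrow\quad\langle\lambda,a\rangle\le\ell .
\end{equation}

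\emph{Step 1: the point $(a,\ell)$ lies in the closure of the convex cone}
\[
\mathcal C=\{(rb,c):r>0,\ p^*(b)<\infty,\ c\ge rp^*(b)\}.
\]
This cone is nonempty because $p$ is proper and convex. Also $c\ge0$ on $\mathcal C$, because $p(0)\le0$. If the claim fails, separation gives $\lambda$ and $\beta\ge0$ with $\langle\lambda,y\rangle\le\beta c$ for $(y,c)\in\mathcal C$, and $\langle\lambda,a\rangle>\beta\ell$. After increasing $\beta$ slightly and rescaling, we may take $\beta=1$. Then $p^{**}(\lambda)\le0$ and $\langle\lambda,a\rangle>\ell$.

Let $\lambda_0=(0,\dots,0,-1)$. Then $p(\lambda_0)\le0$. Moreover $p$ is finite near $\lambda_0$, since $\langle\lambda',f\rangle$ is bounded above for $\lambda'$ near $\lambda_0$. The point $\lambda$ is in the closure of the domain of $p$. So $\lambda_\delta=(1-\delta)\lambda+\delta\lambda_0$ is interior to that domain for $0<\delta<1$, and $p(\lambda_\delta)=p^{**}(\lambda_\delta)\le0$. For small $\delta$ this contradicts \eqref{eq:dual}.

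\emph{Step 2: a bound for a fixed number of jumps.}
Let $\Delta$ be the open set of vectors $y$ with $|y-a|_\infty<\eps$ and last coordinate less than $1$. It contains $(1-\delta)a$ for small $\delta>0$. By Step 1, there are $r>0$ and $b$ with $rb\in\Delta$ and $rp^*(b)<\ell+\eps$. Put $n=\lceil rt\rceil$ and $\mathcal E_t=\{t^{-1}\sum_{k<n}f(Y_k)\in\Delta\}$. Lemma \ref{lem:AN}(b), applied to a small ball around $b$, gives
\[
\llog\PP_x(\mathcal E_t)\ge-\ell-\eps.
\]

\emph{Step 3: passage to time $t$.}
On $\mathcal E_t$ we have $(1-\eps)t<S_n<t$ and
\[
\sum_{k<n}\tau_{k+1}1_{O^c}(X_k)<2\eps t,\qquad\sum_{k<n}\chi(X_k)1_{O^c}(X_k)<2\eps t .
\]
Hence there is a last index $j<n$ with $X_j\in O$. For large $t$, it follows that $\mathcal E_t\subset\bigcup_{j<n}\mathcal E_{t,j}$. Here $\mathcal E_{t,j}\in\cA_j$ is the event that $X_j\in O$, that $(1-3\eps)t<S_{j+1}<t$, and that for all $i$
\[
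\Big|\frac1t\sum_{k\le j-d}F_i(Y_k)-R(F_i)\Big|<4\eps,\qquad
\Big|\frac1t\sum_{k\le j}\tau_{k+1}G_i(Z_k)-\mu(G_i)\Big|<3\eps .
\]
Choose a deterministic $j$ with $\PP_x(\mathcal E_{t,j})\ge\PP_x(\mathcal E_t)/n$. By the Markov property and Lemma \ref{lem:fill}, the event $S_{j+\lfloor3A_0\eps t\rfloor}-S_{j+1}>3\eps t$ has conditional probability at least $e^{-3A_0\eps t}$ given $\mathcal E_{t,j}$. When both events occur, $j<N_t<j+3A_0\eps t$. For large $t$ we then have
\[
|R_t(F_i)-R(F_i)|\le(5+3A_0)\eps,\qquad|\mu_t(G_i)-\mu(G_i)|\le6\eps .
\]
These inequalities thus hold with probability at least $\exp\{-t(\ell+\eps+3A_0\eps+o(1))\}$. Since $A_0$ does not depend on $\eps$, letting $\eps\to0$ proves the proposition, and with it Theorem \ref{thm:weak}.
\end{proof}

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

\subsection{Exponential tightness and the full LDP}\label{sec:tight}
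Assume (a), with $v\ge-C$, $C\geq 0$, and $w\ge w_0>0$. By \eqref{eq:lyap},
\[
u(X_n)\exp\sum_{k<n}\big[w(X_k)+v(X_k)\tau_{k+1}\big]
\]
is a supermartingale. The quantity $\sum_{k<N_t}w(X_k)+t\pi_t(v)$ is at most the larger of the two exponents at $n=N_t$ and $n=N_t+1$. Since $u\ge1$, the maximal inequality shows that for $\ell>0$, outside an event of probability at most $u(x)e^{-\ell t}$,
\[
\frac1t\sum_{k<N_t}w(X_k)+\pi_t(v+C)\le\ell+C.
\]
For $t\ge1$, $M>0$ and $k\geq 0$, this implies
\begin{equation}\label{eq:tight}
\|R_t\|\le1+\frac{\ell+C}{w_0},\qquad\pi_t(v+C>M)\le\frac{\ell+C}M,\qquad R_t(w(x_k)>M)\le\frac{\ell+C}M+\frac{k+1}t .
\end{equation}
We also have the deterministic bounds
\[
\mu_t\big(V\times(0,1/M)\big)\le\frac{\|R_t\|}M,\qquad R_t(s_k>M)\le\frac1M+\frac{k+1}t.
\]

It suffices to prove the LDP along an arbitrary sequence $1\le t_i\to\infty$. Let $\nu_t$ be either $\mu_t$ or one of the one-coordinate marginals of $R_t$ on $\bar V\times[0,\infty)$. Recall that $w$ is confining in the narrow case and that $\bar V$ is compact in the vague case. The bounds above therefore give, for all $\eps,\ell>0$, a compact set $D$ such that
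\[
\PP_x(\nu_{t_i}(D^c)>\eps)\le e^{-\ell t_i}
\]
for all large $i$. After enlarging $D$, this holds for all $i$.

Enumerate the countably many choices of $\nu$ and of $\eps\in\{1,1/2,\dots\}$, and use $\ell+n$ for the $n$th choice. Together with the mass bound in \eqref{eq:tight}, the resulting constraints fail with probability at most $(1+u(x))e^{-\ell t_i}$. By Prokhorov's theorem they define a relatively compact subset of $\Lambda$. In the vague case we use here that restriction from $(\bar V\times[0,\infty))^{\mathbb N}$ to $\Omega$ is continuous from the narrow topology to the $c$-topology. This proves exponential tightness along $(t_i)$.

By \eqref{eq:tight}, the mass restriction in \eqref{eq:local} can be removed. Together with Proposition \ref{prop:lb}, this gives the weak LDP. Statement (b) follows from \cite[Lemma 1.2.18]{DZ}.

Now assume (b). The map from $R$ to $Q$ is continuous into the narrow topology in the narrow case. In the vague case it is continuous into the topology generated by $C_c(V\times V)$. Contraction gives the LDP with good rate function $\hat I$ in these topologies, which proves (c) in the narrow case.

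In the vague case it remains to show that $\|Q_t\|=\|R_t\|$ is exponentially tight. Indeed, balls are compact in the bounded weak* topology, and $\mu_t$ is exponentially tight along sequences, as is any sequence with a good LDP in a Polish space \cite[Exercise 4.1.10]{DZ}. The inverse contraction principle \cite[Corollary 4.2.6]{DZ} then gives (c).

We first show that $\{I\le\ell\}$ has bounded mass for $\ell\ge0$. Otherwise choose points $(\mu^j,R^j)$ in this set with $\|R^j\|\ge4^j$. By convexity, the normalized partial sums of $\sum_j2^{-j}(\mu^j,R^j)$ lie in the same set. By compactness they have a limit point $(\mu,R)\in\Lambda$. Then $R\ge2^{-j}R^j$ for every $j$, which contradicts $\|R\|<\infty$.

Exponential tightness of the mass now needs an argument, because mass can disappear in a vague limit. We use the following lemma.

\begin{lemma}\label{lem:mass}
In the vague case, suppose that $(\mu_t,R_t)$ satisfies the upper bound with rate function $I$ for all sets whose intersections with the sets $\{\|R\|\le A\}$ are closed, and that the level sets of $I$ have bounded mass. Then $\|R_t\|$ is exponentially tight along every sequence $t_i\to\infty$. The same statement holds for $(\mu_t,Q_t)$ with any rate function.
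\end{lemma}

\begin{proof}
Otherwise there are $\ell$ and a subsequence $t_j\to\infty$ with $\PP_x(\|R_{t_j}\|>j)>e^{-\ell t_j}$. By inner regularity, choose narrowly compact sets $\mathcal K_j\subset\{\|R\|>j\}$ to which $(\mu_{t_j},R_{t_j})$ belongs with probability greater than $e^{-\ell t_j}$. For large $n$, the union $\bigcup_{j\ge n}\mathcal K_j$ is disjoint from $\{I\le\ell+1\}$. Its intersection with each set $\{\|R\|\le A\}$ is closed, since only finitely many $\mathcal K_j$ meet that set. The upper bound gives $-\ell\le-\ell-1$, a contradiction.
\end{proof}

\emph{Convention for the vague case.} The full LDP in Theorem \ref{thm:full}(b) is understood in the bounded version of the topology, exactly as for flows: a set is closed if its intersection with every $\{\|R\|\le A\}$ is closed. The same applies to the $b$-topology in Theorem \ref{thm:explicit}.

With this convention, Lemma \ref{lem:mass} completes the proof that (b) implies (c). The proof that (a) implies (b) also covers the bounded version. By \eqref{eq:tight}, for large $A$ we may intersect any set with $\{\|R\|\le A\}$ at an arbitrarily small exponential cost. On that set the two topologies agree, and the level sets of $I$ have bounded mass.

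\subsection{Necessity of the compactness conditions}
Assume (c). By contraction and \cite[Exercise 4.1.10]{DZ}, the sequence $(\pi_n)_{n\ge1}$ is exponentially tight. In the narrow case the same is true of $(Q_n^+)$ in $\cM(V)$. In the vague case, bounded weak* compact sets are norm bounded, so Lemma \ref{lem:mass} shows that $(\|Q_n\|)$ is exponentially tight.

Put $\iota=1$ in the narrow case and $\iota=0$ in the vague case. We can choose $A$ and increasing compact sets $K_j$ such that
\[
\PP_x(\|Q_n\|>A)\le e^{-n},\qquad\PP_x\big(\pi_n(K_j^c)+\iota Q_n^+(K_j^c)>2^{-j}\big)\le2^{-j}e^{-n}
\]
for all $n,j\ge1$. For each bound, exponential tightness handles large $n$, and enlarging $A$ or $K_j$ handles the rest. The function $\phi=\sum_{j\geq 1}1_{K_j^c}$ is confining. Put $C=A+1$ and
\[
\Theta_t=t\pi_t(\phi)+tQ_t^+(1+\iota\phi),\qquad\Xi=\sup_{t>0}(\Theta_t-Ct).
\]
Then $\Theta_t$ is nondecreasing in $t$, and $\PP_x(\Theta_n>Cn)\le2e^{-n}$. If $\Theta_t-Ct>C(k+1)$ for an integer $k\ge0$, then $\Theta_n>Cn$ for $n=\lceil t\rceil+k$. Hence $\PP_x(\Xi>C(k+1))\le2e^{-k}$, and $\EE_xe^{\eps\Xi}<\infty$ for $\eps=1/(2C)$.

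Define $v=\eps(\phi-C)$, $w=\eps(\iota\phi+1/2)$, and
\[
u(y)=\sum_{n\ge0}\EE_y\exp\sum_{k<n}\big[w(X_k)+v(X_k)\tau_{k+1}\big].
\]
Evaluating $\Theta$ at time $S_n$ shows that the $n$th exponent is at most $\eps\Xi-\eps n/2$ for $n\geq 1$. Thus $u(x)<\infty$. The Markov property gives
\[
u(y)=1+e^{w(y)}\psi_y(e^{v(y)\tau})Pu(y),
\]
which proves (a). \qed

\section{Proof of Theorem \ref{thm:explicit}}\label{sec:explicit}
Assumption \ref{a:dens} is in force in this section. It gives $P^n(x,\cdot)\ll m$ for all $x$ and $n\ge k_0$. It also gives $mP\ll m$. Indeed, if $\{P1_D>0\}$ has positive measure, irreducibility gives $P^{n+1}(x,D)>0$ for some $n\ge k_0$, and so $m(D)>0$.

\subsection{The entropy inequality}

\begin{lemma}\label{lem:IJ}
We have $I\le I_b\le J$.
\end{lemma}

\begin{proof}
Let $J(\mu,R)<\infty$ and let $(F,G)\in\cF_b\times\cT$ be subcritical. With $g=G(\cdot,\infty)$,
\[
R(F)+\mu(G)=R(\Phi)+\mu_\infty(g).
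\]
Here $\Phi\in L^1(R)$ because $R(s_0)\le1$, and $g\in\cG$ by Lemma \ref{lem:mart}. It remains to prove that $R(\Phi)\le\cH(R)$.

Finite entropy implies that $R_{[k_0+d]}$ is absolutely continuous with respect to the law of $k_0+d$ steps of $\Pi$ started from $R_{[0]}$. Projecting on the last $d+1$ coordinates gives $R_{[d]}\ll m_d$. By Lemma \ref{lem:mart}(a), $f=\log U$ is therefore finite $R$-a.e.

Put $\varphi=\Phi+f\circ\theta-f$. By \eqref{eq:sub}, $(R_{[d]}\otimes\Pi)(e^\varphi)\le\|R\|$. Apply the inequality $y\varphi\le y\log y-y+e^\varphi$ with $y=dR_{[d+1]}/d(R_{[d]}\otimes\Pi)$. It shows that $\varphi^+\in L^1(R)$ and $R(\varphi)\le\cH(R)$. In particular, $(f\circ\theta-f)^+\in L^1(R)$.

For $f_n=(f\wedge n)\vee(-n)$, the function $f_n\circ\theta-f_n$ has integral zero and is at most $(f\circ\theta-f)^+$. Fatou's lemma gives $R(f\circ\theta-f)\ge0$. Hence $R(\Phi)\le R(\varphi)\le\cH(R)$.
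\end{proof}

\subsection{Measurable observables}

\begin{lemma}\label{lem:rare}
Let $D_j\subset E^{d+1}$ be decreasing sets with $m_d(D_j)\to0$. Let $K\subset V$ be compact and let $A,\eps,\ell>0$. There are $j$ and an open set $O\supset K$ such that, for every $x$,
\[
\ulog\PP_x\Big(\|R_t\|\le A,\ R_t\big(x_0\in O,\ (z_0,\dots,z_d)\in D_j\big)>\eps\Big)\le-\ell .
\]
\end{lemma}

\begin{proof}
Fix an integer $q\ge3k_0A/\eps$. Put $r=k_0+q+d$, $\lambda=2(\ell+A)/\eps$ and $\delta=e^{-r\lambda}$. Since $mP\ll m$, the functions
\[
f_j(y)=\PP_y(Y_i\in D_j\text{ for some }0\le i<q)
\]
decrease to zero $m$-a.e. By Assumption \ref{a:dens}, $P^{k_0}f_j\to0$ uniformly on compact sets. Hence there are $j$ and an open set $O\supset K$ on which $P^{k_0}f_j\le\delta$. Otherwise, points $y_j$ with $\operatorname{dist}(y_j,K)<1/j$ and $P^{k_0}f_j(y_j)>\delta$ would contradict uniform convergence on $K\cup\{y_j:j\geq 1\}$.

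Let $\eta_n$ be the indicator of the event that $X_n\in O$ and $Y_{n+i}\in D_j$ for some $k_0\le i<k_0+q$. It is $\cA_{n+r}$-measurable, and $\EE_x[\eta_n|\cA_n]\le\delta$. Thus $\EE_x[e^{r\lambda\eta_n}|\cA_n]\le2$. H\"older's inequality over the residue classes modulo $r$ gives
\[
\EE_x\exp\Big(\lambda\sum_{n<N}\eta_n\Big)\le2^N .
\]
Call $n$ bad if $X_n\in O$ and $Y_n\in D_j$. Among $q$ consecutive indices, at most $k_0$ are bad and have $\eta_n=0$. This is because the first such index $n$ is followed by no bad index in $[n+k_0,n+k_0+q)$. For large $t$, the event in the lemma therefore implies
\[
\sum_{n<\lfloor At\rfloor}\eta_n\ge\eps t-k_0(At/q+1)\ge\eps t/2 .
\]
This has probability at most $2^{At}e^{-\lambda\eps t/2}\le e^{-\ell t}$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $R\in\cM(\Omega)$, $F\in\cF_b$ and $A,\eps,\ell>0$. There is a $c$-neighborhood $\mathcal N$ of $R$ such that, for every $x$,
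\[
\ulog\PP_x\big(\|R_t\|\le A,\ R_t\in\mathcal N,\ |R_t(F)-R(F)|>7\eps\big)\le-\ell .
\]
\end{lemma}

\begin{proof}
Assume that $|F|\le1$ and that $F$ depends on $z_0,\dots,z_d$. Let $\chi=\chi(x_0)$ be a cutoff with $\chi F=F$. By Lusin's theorem, there are increasing compact sets $C_j$ in the space of the first $d+1$ coordinates such that $F|_{C_j}$ is continuous and $(m_d+R_{[d]})(C_j^c)\to0$. Choose a compact set $K$ with $R(x_0\notin K)<\eps$. Apply Lemma \ref{lem:rare} to $D_j=E^{d+1}\setminus C_j$, and increase $j$ so that $R_{[d]}(C_j^c)<\eps$.

Extend $F|_{C_j}$ to a continuous function $\tilde F$ with $|\tilde F|\le1$. Then $\chi\tilde F\in\cF_c$ and $|F-\chi\tilde F|\le2\chi1_{C_j^c}$. The set
\[
\mathcal N=\big\{R':|R'(\chi\tilde F)-R(\chi\tilde F)|<\eps,\ R'(\chi1_{O^c}(x_0))<\eps\big\}
\]
contains $R$, and it is open because $R'\mapsto R'(\chi1_{O^c}(x_0))$ is upper semicontinuous. If $R_t\in\mathcal N$ and $\|R_t\|\le A$, then outside the event of Lemma \ref{lem:rare} we have $|R_t(F)-R(F)|\le4\eps+\eps+2\eps$.
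\end{proof}

\subsection{Upper bound with the explicit rate function}
The main point is that the entropy and the cost of long sojourns add up. We obtain this from a single supermartingale which mixes the two corresponding tilts with a state-dependent weight.

\begin{lemma}\label{lem:mix}
Let $(\mu,R)\in\Lambda$ and $A,\ell>0$. Then \eqref{eq:local} holds for some neighborhood $\cO$ of $(\mu,R)$ in each of the following situations:
\begin{itemize}
\item[(a)] $(\mu,R)\notin\mathcal D$, and $x$ is arbitrary;
\item[(b)] $(\mu,R)\in\mathcal D$ and $\ell<\cH(R)+\mu_\infty(g)$, where $g\in\cG$ satisfies \eqref{eq:G} with $u(x)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:compare}, it suffices to find $(F,G)\in\cF_b\times\cT$ with $R(F)+\mu(G)>0$ and $R_t(F)+\mu_t(G)\le C/t$. Below, $B$ is a sufficiently large bounded set.

If $R$ is not carried by $\Omega_0$, take $G=0$ and $F=1_{\{x_0\in B,\,z_k\notin E\}}$ for a suitable $k$.

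If $R$ is carried by $\Omega_0$ but is not invariant, then $R(\theta^{-1}D)>R(D)$ for some cylinder set $D$, because $R$ and $R\circ\theta^{-1}$ have the same mass. Take $G=0$ and
\[
F=1_B(x_0)\big[1_B(x_1)\,1_D\circ\theta-1_D\big].
\]

In the remaining situation, $\mu(G)>R(s_0G(z_0))$ for some $G\in\cT$ with $G(\cdot,\infty)=0$. Take $F=-s_0G(z_0)$.

(b) \emph{Step 1: the entropy tilt.} There are $d\ge1$ and $F\in\cF_b$ such that
\[
\int e^{F(z_0,\dots,z_{d-1},z)}\,\Pi(z_{d-1},dz)=1,\qquad R(F)+\mu_\infty(g)>\ell .
\]
Indeed, by the variational formula for relative entropy and Jensen's inequality, this is achieved by $f-\log\int e^f\,\Pi(z_{d-1},dz_d)$ for some $d$ and some bounded $f$ on $E^{d+1}$. Multiplying by the indicator that $x_0$ lies in a large bounded set preserves both properties.

\emph{Step 2: the supermartingale.} Put $F_n=F(Z_{n-d},\dots,Z_n)$ for $n\ge d$, and $F_n=0$ for $n<d$. With $B$ and $c$ from \eqref{eq:G}, put $h=Pu$ and $\gamma(y,s)=sg(y)-c1_B(y)$. Then $h(X_n)<\infty$ almost surely, and for $n\geq 1$
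\[
\EE_x[e^{F_n}|\cA_{n-1}]=1,\qquad\EE_x\big[h(X_n)e^{\gamma(Z_n)}\big|\cA_{n-1}\big]\le h(X_{n-1}).
\]
For $L\ge1$, let $\alpha=h/(L+h)$, with $\alpha=1$ where $h=\infty$, and define
\[
\Psi_n=\log\big[(1-\alpha(X_n))e^{F_n}+\alpha(X_n)e^{\gamma(Z_n)}\big].
\]
Since $(L+h(X_n))e^{\Psi_n}=Le^{F_n}+h(X_n)e^{\gamma(Z_n)}$, the process $(L+h(X_n))\exp\sum_{k\le n}\Psi_k$ is a supermartingale with mean at most $L+u(x)$. Consequently
\begin{equation}\label{eq:ville}
\PP_x\Big(\sup_{n\geq 0}\sum_{k\le n}\Psi_k\ge r\Big)\le(L+u(x))e^{-r}.
\end{equation}

\emph{Step 3: choice of parameters.} Fix $\eps>0$ and a compact set $K$ with $\pi(K^c)<\eps$. By Lemma \ref{lem:u}, a suitable small metric neighborhood $O$ of $K$ is bounded and satisfies $\inf_Oh>0$ and $\pi(\partial O)=0$.

We may assume that $h(x_0)<\infty$ $R$-a.e. If $\cH(R)<\infty$, this follows from $R_{[0]}\ll m_0$. If $\cH(R)=\infty$, we replace $(g,u)$ by $(0,1)$ from the start. Since $R(s_0)\le1$, dominated convergence gives $L$ such that
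\[
R\big(\alpha(x_0)(\|F\|+c+\|g\|s_0)\big)<\eps .
\]
Next choose $M$ such that
\[
\eps M\ge\|F\|+c-\inf_O\log\alpha,\qquad\mu(V\times(M,\infty))<\eps,\qquad\mu(V\times\{M\})=0.
\]
Define
\begin{gather*}
F'=(1-\alpha(x_d))F,\qquad F''=\alpha(x_0)\big[c1_B(x_0)+\|g\|s_01_{O\times(0,M]}(z_0)\big],\\
G=(g-\eps)1_{O\times(M,\infty]}-\|g\|1_{O^c\times(0,\infty]}.
\end{gather*}
Then $F',F''\in\cF_b$, and $G$ is bounded and continuous $\mu$-a.e. The invariance of $R$ and our choices give
\[
R(F'-F'')+\mu(G)\ge R(F)+\mu_\infty(g)-(2+3\|g\|)\eps.
\]
We take $\eps$ so small that the right-hand side exceeds $\ell$.

\emph{Step 4: the estimate.} We claim that
\[
\Psi_n\ge(1-\alpha(X_n))F_n-F''(Z_n)+\tau_{n+1}G(Z_n).
\]
If $Z_n\notin O\times(M,\infty)$, this follows from $\Psi_n\ge(1-\alpha(X_n))F_n+\alpha(X_n)\gamma(Z_n)$, which holds by concavity of the logarithm. If $Z_n\in O\times(M,\infty)$, it follows from $\Psi_n\ge\log\alpha(X_n)+\gamma(Z_n)$ and the choice of $M$.

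Sum up to $n=N_t$ if $G(Z_{N_t})\ge0$, and up to $n=N_t-1$ otherwise. This gives
\[
\sum_{k\le n}\Psi_k\ge t\big[R_t(F'-F'')+\mu_t(G)\big]-(d+1)\|F\|.
\]
By \eqref{eq:ville}, $\PP_x(R_t(F'-F'')+\mu_t(G)>\ell)\le Ce^{-\ell t}$ for large $t$. The map $\mu'\mapsto\mu'(G)$ is continuous at $\mu$. Lemma \ref{lem:compare}, applied to $F'-F''$, now gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Let $0<\ell<J(\mu,R)$. By Lemmas \ref{lem:mix} and \ref{lem:u}, for almost every $x$ and every $A$ the bound \eqref{eq:local} holds for some neighborhood $\cO$. The mass restriction can be removed: in the narrow case by continuity of the mass, and in the vague case, for almost every $x$, by \eqref{eq:tight}. Comparison with Proposition \ref{prop:lb} gives $I(\mu,R)\ge\ell$. With Lemma \ref{lem:IJ} we obtain $I=I_b=J$. In particular, the lower bound holds with $I$ in the $b$-topology.

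Now suppose that the statements of Theorem \ref{thm:full} hold at $x$. By Lemma \ref{lem:compare} and \eqref{eq:tight}, for every basic $b$-neighborhood $\cO'$ of a point and every $\ell>0$, there is an open $c$-neighborhood $\cO$ of that point with
\begin{equation}\label{eq:bc}
\ulog\PP_x\big((\mu_t,R_t)\in\cO\setminus\cO'\big)\le-\ell-1 .
\end{equation}
We may take $\cO'$ to be $b$-closed. The lower bound then shows that $\cO\setminus\cO'$ does not meet $\{I\le\ell\}$. The two topologies therefore agree on this level set, and it is $b$-compact.

Let $\mathcal B$ be a Borel set whose $b$-closure does not meet $\{I\le\ell\}$. For each point of the level set, choose $\cO'$ disjoint from $\mathcal B$. Finitely many of the corresponding sets $\cO$ cover the level set. Apply \eqref{eq:bc} on these sets, and the upper bound for $c$-closed sets on the complement of their union. We get $\ulog\PP_x((\mu_t,R_t)\in\mathcal B)\le-\ell$, which is the upper bound in the $b$-topology. In the vague case, \eqref{eq:tight} gives the bounded version as in Section \ref{sec:tight}.
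\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
If $g\in\cG$, then \eqref{eq:G} and Lemma \ref{lem:u} give $g\le\zeta$ almost everywhere. By continuity this holds everywhere, so $I_\infty(\nu)\le\nu(\zeta)$.

Let $\cG_1$ consist of the nonnegative $g\in C_b(V)$ with bounded support and $\sup_y\psi_y(e^{g(y)\tau})<\infty$. Its members satisfy \eqref{eq:G} with $u=1$. The family is closed under maxima, and by hypothesis its pointwise supremum is $\zeta$. By the Lindel\"of property it contains a sequence increasing to $\zeta$. Hence
\[
I_\infty(\nu)=\sup_{g\in\cG_1}\nu(g)=\nu(\zeta).
\]
Since $I\le J$ and $u=1$ is finite everywhere, Lemma \ref{lem:mix} gives $V_0=V$.
\end{proof}

\appendix
\section{Comparison with earlier compactness conditions}
Let $V$ be countable and put $\vartheta_x(r)=\sup\{\lambda:\psi_x(e^{\lambda\tau})\le r\}$. Condition 1 of \cite{JJW} provides functions $u_n\ge c>0$ such that $\sup_nu_n(x)<\infty$ and $u_n/Pu_n\to\hat u\in(0,\infty)^V$ pointwise. It requires $v_0(x)=\vartheta_x(\hat u(x))$ to have finite sublevel sets. It also requires $v_0(x)\ge-\sigma\vartheta_x(\eta)$ outside a finite set $K$, for some $\sigma>0$ and $\eta\in(0,1)$.

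By Fatou's lemma, $u=c^{-1}\varliminf u_n$ satisfies $1\le u<\infty$ and $\hat uPu\le u$. Outside $K$ we have $v_0>0$, and hence $\hat u>1$. Put $\beta=\sigma/(2+2\sigma)$. Then $v_0(x)/2\le(1-\beta)v_0(x)+\beta\vartheta_x(\eta)$ outside $K$, and H\"older's inequality gives
\[
\psi_x(e^{v_0(x)\tau/2})\le\hat u(x)^{1-\beta}\eta^\beta\le\eta^\beta\hat u(x).
\]
So Condition \ref{c:1} holds with $w=-\beta\log\eta$, with $v=v_0/2$ outside $K$, and with $v$ sufficiently negative on $K$.

For the strong topology, \cite{JJW} assumes in addition a second such sequence, whose limit $\hat u'$ has the property that $\log\hat u'$ has finite sublevel sets. As before, this gives $u'$ with $1\le u'<\infty$ and $\hat u'Pu'\le u'$. By the Cauchy--Schwarz inequality, the triple
\[
\Big(\sqrt{uu'},\ \frac v2,\ \frac{w+\log\hat u'}2\Big)
\]
satisfies \eqref{eq:lyap}. On the finite set where the third function is below $1$, raise it to $1$ and lower the second function accordingly. This gives Condition \ref{c:2}.

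\end{document}
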